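\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, fullpage, amsmath, amsthm, amssymb, mathrsfs, tikz-cd}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Tc}{\mathsf{T}^{\mathrm{c}}}
\newcommand{\Uc}{\mathsf{U}^{\mathrm{c}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\ab}{\mathsf{Ab}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}[1]{\mathsf{Mod}(#1)}
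\newcommand{\Flat}[1]{\mathsf{Flat}(#1)}
\newcommand{\rlim}{\varinjlim}
\renewcommand{\hat}{\widehat}

\title{An elementary proof of the universal property of coherent functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bird and Williamson proved that the restricted Yoneda embedding of a compactly generated triangulated category is universal among coherent functors to finitely accessible categories with products. We give a short proof of this theorem in its full generality. The lift of a coherent functor is obtained by extending from the compact objects along filtered colimits. One diagram chase, applied twice, shows that it recovers the given functor and that it preserves products. The argument uses no pure injective objects, no locally coherent envelopes, and no prior knowledge of coherent functors to abelian groups. As consequences we recover Krause's description of the latter, and Bird and Williamson's criteria for a functor between triangulated categories to be definable.
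\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A standard way to study a large category is to approximate its objects by small ones, and to ask which constructions can be read off from the approximations. In a compactly generated triangulated category $\T$, such as the stable homotopy category or the derived category of a ring, the small objects form the subcategory $\Tc$ of compacts. The approximations to an object $X$ are recorded by the functor $\y X=\Hom_{\T}(-,X)\vert_{\Tc}$, which belongs to the category $\Flat{\Tc}$ of flat $\Tc$-modules.

Passing from $X$ to $\y X$ loses information. The functor $\y\colon\T\to\Flat{\Tc}$ kills the phantom maps, and it need be neither full nor essentially surjective, see~\cite{CKN}. What it retains is the theory of purity developed by Krause~\cite{krsmash} and Beligiannis~\cite{bel}, in which a triangle is called \emph{pure} when $\y$ takes it to a short exact sequence. This raises the question of whether a functor on $\T$ that respects purity must factor through $\y$.

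\subsection*{Lifting coherent functors}
Bird and Williamson answered this question in~\cite{BW}. Fix a finitely accessible additive category $\A$ with products. They call an additive functor $\T\to\A$ \emph{coherent} when it commutes with products and coproducts and turns pure triangles into pure exact sequences. An additive functor $\Flat{\Tc}\to\A$ is \emph{definable} when it commutes with products and filtered colimits. Our purpose is to give a simple proof of their main result,~\cite[Theorems A and 3.2]{BW}.

\begin{thmx}(\ref{main})\label{thmA}
An additive functor $H\colon\T\to\A$ is coherent if and only if there is a definable functor $\hat{H}$ making the diagram
\[
\begin{tikzcd}[column sep=1.5cm]
\T \arrow[d, "\y"'] \arrow[dr, "H"] & \\
\Flat{\Tc} \arrow[r, "\hat{H}"'] & \A
\end{tikzcd}
\]
commute up to natural isomorphism. Such a lift is unique up to natural isomorphism.
\end{thmx}

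The only earlier proof known to us is that of~\cite[\S3.1]{BW}. It starts from Krause's theorem that coherent functors $\T\to\ab$ are finitely presented~\cite{krcoh}, and uses it to attach to $H$ an exact functor between abelian categories of finitely presented functors. The duality between exact and definable functors~\cite[Theorem 11.2]{krlfp} then produces $\hat{H}$. To identify $\hat{H}\y$ with $H$, this duality is unwound inside Crawley-Boevey's locally coherent envelopes~\cite{CB} of $\Flat{\Tc}$ and $\A$. Uniqueness is obtained from pure injective resolutions.

Our proof needs none of these tools. A flat module is a filtered colimit of representables, so the only candidate for the lift is
\[
\hat{H}M=\rlim_{\y C\to M}HC \qquad (C\in\Tc).
\]
What has to be shown is that the two comparison maps
\[
\hat{H}\y X\longrightarrow HX
\qquad\text{and}\qquad
\hat{H}\Bigl(\prod_i M_i\Bigr)\longrightarrow\prod_i\hat{H}M_i
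\]
are invertible. The first is invertible when $X$ is a coproduct of compacts. Once it is known to be invertible for all $X$, the second is invertible when the $M_i$ lie in the image of $\y$. In both situations the general case is a quotient of the special one, so the comparison map is always surjective, when tested on finitely presented objects of $\A$. In particular it is surjective for the kernel of the quotient map, and this gives injectivity. Apart from elementary homological algebra, we quote two facts: flat modules coincide with cohomological functors, and $\Flat{\Tc}$ is the ind-completion of $\Tc$.

The techniques are classical. Our treatment of the first map follows the proof of the Eilenberg--Watts theorem~\cite{Eilenberg,Watts}, with the pure projective presentations of~\cite{bel} in place of free presentations. Our treatment of the second is modelled on the chase behind Lenzing's criterion for a tensor product to commute with products~\cite{Lenzing}. For homological functors with abelian target, factorisations through $\y$ are due to Krause~\cite[Corollary 2.4]{krsmash}, who also extends from the compact objects, and to Beligiannis~\cite[Theorem 3.4]{bel}. For $\A=\ab$, Theorem~\ref{thmA} is essentially contained in~\cite[Theorem A and Proposition 5.1]{krcoh}. For general $\A$ and coherent $H$, the invertibility of the first map is a case of~\cite[Proposition 3.4]{BW}, which is deduced there from Krause's result. Our contribution is to observe that the two classical chases prove the whole theorem on their own. Krause's result then follows from them, see Corollary~\ref{krause}.

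\subsection*{Criteria for definability}
The second main result of Bird and Williamson,~\cite[Theorem B]{BW}, concerns functors between triangulated categories; see~\cite{Bird} for a recent application. We include its deduction from the above.

\begin{thmx}(\ref{definable})
For an additive functor $F\colon\T\to\U$ of compactly generated triangulated categories, the following conditions are equivalent:
\begin{enumerate}
\item $\y F\simeq\hat{F}\y$ for a definable functor $\hat{F}\colon\Flat{\Tc}\to\Flat{\Uc}$, necessarily unique up to isomorphism;
\item $F$ commutes with products and with filtered homology colimits;
\item $F$ commutes with products and coproducts, and preserves pure triangles.
\end{enumerate}
\end{thmx}

\section{Preliminaries}

This section fixes notation and collects standard material. The two results that we quote are stated in (\ref{flat}) and (\ref{ind}). Apart from indexing categories and diagrams, all categories and functors are additive. We fix a compactly generated triangulated category $\T$. Its subcategory $\Tc$ of compact objects is essentially small, and we tacitly pass to a skeleton when using it to index a coproduct or colimit.

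\subsection{Purity and flat modules}

\begin{chunk}\label{accessible}
A category $\A$ with filtered colimits is \emph{finitely accessible} if its finitely presented objects form an essentially small subcategory $\fp(\A)$, and each object is a filtered colimit of these. A sequence $0\to L\to M\to N\to 0$ in $\A$ is \emph{pure exact} if $\Hom_{\A}(A,-)$ makes it exact for every $A\in\fp(\A)$.

The functors $\Hom_{\A}(A,-)$ with $A\in\fp(\A)$ preserve products and filtered colimits. They also jointly detect isomorphisms: if $\Hom_{\A}(A,f)$ is bijective for all such $A$, then by passing to limits so is $\Hom_{\A}(B,f)$ for all $B\in\A$. For a functor $G$ with values in $\A$, we abbreviate
\[
G_A=\Hom_{\A}(A,G(-)).
\]
\end{chunk}

\begin{chunk}\label{yoneda}
Write $\Mod{\Tc}$ for the abelian category of functors $(\Tc)^{\mathrm{op}}\to\ab$. Limits and colimits in it are formed pointwise, so products and filtered colimits are exact. The restricted Yoneda embedding $\y\colon\T\to\Mod{\Tc}$ takes triangles to long exact sequences, preserves products and coproducts, and detects isomorphisms. For compact $C$, Yoneda's lemma gives $\Hom(\y C,M)=M(C)$. Thus $\y C$ is projective, and maps $\y C\to\y X$ are the same as maps $C\to X$.

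A triangle $X\xrightarrow{u}Y\xrightarrow{v}Z\to\Sigma X$ is \emph{pure} if $0\to\y X\to\y Y\to\y Z\to 0$ is exact. As $\Tc$ is closed under shifts, the long exact sequence shows that it is enough for $\y u$ to be a monomorphism, or for $\y v$ to be an epimorphism.
\end{chunk}

\begin{chunk}\label{flat}
A module is \emph{flat} if it is a filtered colimit of modules $\y C$ with $C\in\Tc$. The first result we quote is that \emph{a module is flat if and only if it is cohomological}, meaning that it takes triangles in $\Tc$ to exact sequences; see~\cite[Lemma 2.7]{krsmash} or~\cite[Lemma 2.2]{BIK}.

It follows that the full subcategory $\Flat{\Tc}$ of flat modules contains every $\y X$, and is closed in $\Mod{\Tc}$ under products, coproducts and filtered colimits. It is also closed under kernels of epimorphisms. Indeed, let $0\to L\to M\to N\to 0$ be exact with $M$ and $N$ flat, and evaluate it on the doubly infinite sequence obtained by rotating a triangle of $\Tc$. This gives a short exact sequence of complexes. The last two are acyclic, hence so is the first.
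\end{chunk}

\begin{chunk}\label{covers}
Given a module $M$, let $P=\bigoplus_{(C,m)}C$, where $C\in\Tc$ and $m\in M(C)$. The elements $m$ define an epimorphism $\y P\to M$. When $M=\y X$ they are maps $C\to X$, so this epimorphism comes from a map $P\to X$. By (\ref{yoneda}) and (\ref{flat}), we obtain:
\begin{enumerate}
\item for each $X\in\T$, a pure triangle $K\to P\to X\to\Sigma K$ with $P$ a coproduct of compact objects;
\item for each flat module $M$, an exact sequence $0\to L\to\y P\to M\to 0$ with $P\in\T$ and $L$ flat.
\end{enumerate}
\end{chunk}

\subsection{Extending along filtered colimits}

\begin{chunk}\label{ind}
The second result we quote is that $\Flat{\Tc}$ is the ind-completion of $\Tc$, see~\cite[\S1.4]{CB} and~\cite[Chapter 6]{KS}. We use it in the following form, where $\A$ is any category with filtered colimits.
\begin{enumerate}
\item The category $\Flat{\Tc}$ is finitely accessible, and its finitely presented objects are the representable modules. For flat $M$, the category of maps $\y C\to M$ with $C\in\Tc$ is filtered, and $M=\rlim_{\y C\to M}\y C$.
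\item For every functor $h\colon\Tc\to\A$, the assignment $M\mapsto\rlim_{\y C\to M}hC$ is an additive functor $\Flat{\Tc}\to\A$ which preserves filtered colimits.
\item If $G,G'\colon\Flat{\Tc}\to\A$ preserve filtered colimits, then each natural transformation $G\y\vert_{\Tc}\to G'\y\vert_{\Tc}$ extends uniquely to a natural transformation $G\to G'$.
\end{enumerate}
\end{chunk}

We end the section with a well known observation.

\begin{lem}\label{exact}
Let $\A$ be finitely accessible, and suppose that $G\colon\Flat{\Tc}\to\A$ preserves filtered colimits. Then $G$ preserves coproducts, and takes short exact sequences of flat modules to pure exact sequences. Hence $G\y$ preserves coproducts, and takes pure triangles to pure exact sequences.
\end{lem}

\begin{proof}
A coproduct is the filtered colimit of its finite subcoproducts, so $G$ preserves it. Let $0\to L\to M\to N\to 0$ be an exact sequence of flat modules, and write $N=\rlim\y C_j$ as a filtered colimit with $C_j\in\Tc$. The sequence is then the filtered colimit of its pullbacks $0\to L\to M_j\to\y C_j\to 0$. These split because $\y C_j$ is projective; in particular each $M_j$ is flat. For $A\in\fp(\A)$, the functor $G_A$ therefore takes our sequence to a filtered colimit of split exact sequences of abelian groups, and this is exact.
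\end{proof}

\section{The universal property}

In this section we prove Theorem~\ref{thmA}, and then derive two further descriptions of coherent functors. Throughout, $\A$ is a finitely accessible category with products.

\begin{defn}[{\cite{BW}}]
A functor $\T\to\A$ is \emph{coherent} if it commutes with products and coproducts and takes pure triangles to pure exact sequences. A functor $\Flat{\Tc}\to\A$ is \emph{definable} if it commutes with products and filtered colimits. With natural transformations as morphisms, these form categories $\mathsf{Coh}(\T,\A)$ and $\mathsf{Def}(\Flat{\Tc},\A)$.
\end{defn}

\begin{thm}\label{main}
The following conditions on a functor $H\colon\T\to\A$ are equivalent:
\begin{enumerate}
\item $H$ is coherent;
\item there are a definable functor $G\colon\Flat{\Tc}\to\A$ and a natural isomorphism $\theta\colon G\y\to H$.
\end{enumerate}
The pair $(G,\theta)$ is unique up to unique isomorphism. In fact, composition with $\y$ is an equivalence of categories $\mathsf{Def}(\Flat{\Tc},\A)\xrightarrow{\sim}\mathsf{Coh}(\T,\A)$.
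\end{thm}

\subsection{The proof of Theorem~\ref{main}}
We first write down the lift, and then check its two required properties.

\begin{chunk}\label{construction}
For any functor $H\colon\T\to\A$, define
\[
\hat{H}\colon\Flat{\Tc}\to\A,\qquad\hat{H}M=\rlim_{\y C\to M}HC.
\]
This preserves filtered colimits by (\ref{ind})(2). When $M=\y X$, the colimit runs over the maps $f\colon C\to X$ with $C$ compact, and the maps $Hf\colon HC\to HX$ form a cone. They induce a map
\[
\theta_X\colon\hat{H}\y X\to HX,
\]
which is natural in $X$ because $H(gf)=Hg\circ Hf$. If $X$ is compact, then $\mathrm{id}_X$ is terminal in the indexing category, so $\theta_X$ is invertible.
\end{chunk}

Both checks rest on the following case of the five lemma.

\begin{lem}\label{chase}
Consider a commutative diagram of abelian groups with exact rows
\[
\begin{tikzcd}
U_1 \arrow[r] \arrow[d, "a"'] & U_2 \arrow[r] \arrow[d, "b"'] & U_3 \arrow[r] \arrow[d, "c"'] & 0 \\
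V_1 \arrow[r] & V_2 \arrow[r] & V_3 \arrow[r] & 0
\end{tikzcd}
\]
in which $b$ is bijective. Then $c$ is surjective. If moreover $a$ is surjective, then $c$ is bijective.
\end{lem}

\begin{proof}
The surjection $U_2\to V_2\to V_3$ factors through $c$. If $a$ is surjective, then $b$ carries the image of $U_1$ onto the image of $V_1$, and so induces a bijection on the quotients.
\end{proof}

\begin{prop}\label{lifts}
If $H\colon\T\to\A$ preserves coproducts and takes pure triangles to pure exact sequences, then $\theta\colon\hat{H}\y\to H$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma~\ref{exact}, the functor $\hat{H}\y$ satisfies the same two hypotheses as $H$. Let $X\in\T$, and choose a pure triangle $K\to P\to X\to\Sigma K$ as in (\ref{covers})(1). Since $\theta$ is invertible on compact objects and both functors preserve coproducts, $\theta_P$ is invertible. For $A\in\fp(\A)$, the transformation $\theta$ gives a commutative diagram with exact rows
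\[
\begin{tikzcd}
\hat{H}_A(\y K) \arrow[r] \arrow[d] & \hat{H}_A(\y P) \arrow[r] \arrow[d, "\simeq"] & \hat{H}_A(\y X) \arrow[r] \arrow[d] & 0 \\
H_A(K) \arrow[r] & H_A(P) \arrow[r] & H_A(X) \arrow[r] & 0.
\end{tikzcd}
\]
By Lemma~\ref{chase}, the right hand map $\Hom_{\A}(A,\theta_X)$ is surjective. This holds for every object of $\T$, and so it holds for $K$. Thus the left hand map is surjective, and Lemma~\ref{chase} now shows that the right hand map is bijective. As $A$ was arbitrary, $\theta_X$ is invertible by (\ref{accessible}).
\end{proof}

\begin{prop}\label{products}
Suppose that $G\colon\Flat{\Tc}\to\A$ preserves filtered colimits. If $G\y$ preserves products, then so does $G$.
\end{prop}

\begin{proof}
Let $(M_i)_{i\in I}$ be a family of flat modules and let $A\in\fp(\A)$. By (\ref{accessible}), it suffices to prove that the canonical map $G_A(\prod M_i)\to\prod G_A(M_i)$ is bijective. Choose exact sequences of flat modules $0\to L_i\to\y P_i\to M_i\to 0$ as in (\ref{covers})(2). Their product is again an exact sequence of flat modules, by (\ref{yoneda}) and (\ref{flat}). By Lemma~\ref{exact} and the exactness of products in $\ab$, the canonical maps form a commutative diagram with exact rows
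\[
\begin{tikzcd}
G_A(\prod L_i) \arrow[r] \arrow[d] & G_A(\prod\y P_i) \arrow[r] \arrow[d, "\simeq"] & G_A(\prod M_i) \arrow[r] \arrow[d] & 0 \\
\prod G_A(L_i) \arrow[r] & \prod G_A(\y P_i) \arrow[r] & \prod G_A(M_i) \arrow[r] & 0.
\end{tikzcd}
\]
The middle map is bijective because $\prod\y P_i=\y(\prod P_i)$ and $G\y$ preserves products. By Lemma~\ref{chase}, the right hand map is surjective. This holds for every family of flat modules, and so it holds for $(L_i)_{i\in I}$. Thus the left hand map is surjective, and Lemma~\ref{chase} now shows that the right hand map is bijective.
\end{proof}

The theorem follows by putting these together.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be coherent. The functor $\hat{H}$ of (\ref{construction}) preserves filtered colimits, and $\theta\colon\hat{H}\y\to H$ is an isomorphism by Proposition~\ref{lifts}. In particular $\hat{H}\y$ preserves products, so $\hat{H}$ is definable by Proposition~\ref{products}. Conversely, if $G$ is definable, then $G\y$ preserves products because $G$ and $\y$ do, and it is therefore coherent by Lemma~\ref{exact}.

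The remaining claims follow once we show that composition with $\y$ is fully faithful. Let $G$ and $G'$ be definable, and let $\eta\colon G\y\to G'\y$ be a natural transformation. By (\ref{ind})(3), there is a unique $\hat{\eta}\colon G\to G'$ with $\hat{\eta}_{\y C}=\eta_C$ for all compact $C$. For arbitrary $X$, naturality shows that $\hat{\eta}_{\y X}$ and $\eta_X$ have the same composite with $G\y f$, for every $f\colon C\to X$ with $C$ compact. The maps $G\y f$ form a colimit cone by (\ref{ind})(1), so $\hat{\eta}_{\y X}=\eta_X$.
\end{proof}

\begin{rem}
The factorisation is written as an equality $H=\hat{H}\y$ in~\cite{BW}, where the proofs of existence and uniqueness produce isomorphisms. One can arrange a literal equality if desired. Under the usual convention that Hom sets are pairwise disjoint, $\y$ is injective on objects. Proposition~\ref{lifts} says that the maps $Hf\colon HC\to HX$ form a colimit cone, and choosing this cone in the definition of $\hat{H}\y X$ makes $\theta$ the identity.
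\end{rem}

\subsection{Homology colimits and finite presentations}
The two results below are ingredients of the proof in~\cite{BW}. Here they are consequences of Proposition~\ref{lifts}. Recall from~\cite{krcoh} that a cone $(X_j\to X)$ on a diagram in $\T$ is a \emph{homology colimit} if $\y$ takes it to a colimit cone in $\Mod{\Tc}$.

\begin{cor}[{\cite[Proposition 3.4]{BW}}]\label{homcolim}
A functor $H\colon\T\to\A$ is coherent exactly when it preserves products and takes filtered homology colimits to colimits.
\end{cor}

\begin{proof}
By Proposition~\ref{lifts} and Lemma~\ref{exact}, $H$ is coherent if and only if it preserves products and $\theta$ is invertible. If $\theta$ is invertible, then $H\simeq\hat{H}\y$ takes filtered homology colimits to colimits, because $\hat{H}$ preserves filtered colimits. Conversely, by (\ref{ind})(1), the maps $C\to X$ with $C$ compact exhibit $X$ as a filtered homology colimit. To say that $H$ takes this cone to a colimit is to say that $\theta_X$ is invertible.
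\end{proof}

\begin{cor}[{Krause~\cite{krcoh}}]\label{krause}
A functor $H\colon\T\to\ab$ is coherent exactly when there is an exact sequence $\Hom_{\T}(D,-)\to\Hom_{\T}(C,-)\to H\to 0$ with $C$ and $D$ compact.
\end{cor}

\begin{proof}
By Corollary~\ref{homcolim}, the functor $\Hom_{\T}(C,-)$ is coherent for compact $C$. The same corollary shows that coherent functors $\T\to\ab$ are closed under kernels and cokernels, since products and filtered colimits are exact in $\ab$. It is thus enough to find, for each coherent $H$, an epimorphism $\Hom_{\T}(C,-)\to H$ with $C$ compact; one then does the same for its kernel.

We use the usual argument from module theory, compare~\cite{Lenzing}. Let $(C_i,x_i)$ run through all pairs with $C_i\in\Tc$ and $x_i\in HC_i$. Since $\theta_X$ is surjective, every element of $HX$ has the form $Hg(x_i)$ for some $i$ and some $g\colon C_i\to X$. Applying this to the element $(x_i)$ of $\prod HC_i=H(\prod C_i)$ gives a compact $C$, an element $x\in HC$, and maps $f_i\colon C\to C_i$ with $Hf_i(x)=x_i$ for all $i$. The transformation $\Hom_{\T}(C,-)\to H$ sending $f$ to $Hf(x)$ is therefore surjective at every object.
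\end{proof}

\section{Definable functors}

We finish by taking $\A=\Flat{\Uc}$ for a second compactly generated triangulated category $\U$. By (\ref{flat}) and (\ref{ind})(1), this category is finitely accessible with products, and a short sequence in it is pure exact precisely when it is exact in $\Mod{\Uc}$.

\begin{chunk}
A functor $F\colon\T\to\U$ is not assumed to commute with suspension. We therefore say that $F$ \emph{preserves pure triangles} if, for each pure triangle $X\xrightarrow{u}Y\xrightarrow{v}Z\to\Sigma X$, there is a pure triangle in $\U$ whose first two maps are $Fu$ and $Fv$.
\end{chunk}

\begin{lem}\label{triangles}
A functor $F\colon\T\to\U$ preserves pure triangles if and only if $\y F$ takes pure triangles to short exact sequences.
\end{lem}

\begin{proof}
The forward implication holds by definition. For the converse, take a pure triangle with maps $u$ and $v$ as above, and complete $Fu$ to a triangle
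\[
FX\xrightarrow{Fu}FY\xrightarrow{w}W\to\Sigma FX.
\]
This is pure, as $\y Fu$ is a monomorphism. Since $Fv\circ Fu=0$, we have $Fv=dw$ for some $d\colon W\to FZ$. Both $\y w$ and $\y Fv$ are cokernels of $\y Fu$, so $\y d$ is invertible, and hence so is $d$. Replacing $W$ by $FZ$ along $d$ gives the required triangle.
\end{proof}

\begin{thm}\label{definable}
The following conditions on a functor $F\colon\T\to\U$ are equivalent:
\begin{enumerate}
\item $\y F\simeq\hat{F}\y$ for some definable functor $\hat{F}\colon\Flat{\Tc}\to\Flat{\Uc}$;
\item $F$ commutes with products and with filtered homology colimits;
\item $F$ commutes with products and coproducts, and preserves pure triangles.
\end{enumerate}
When they hold, $\hat{F}$ is unique up to natural isomorphism.
\end{thm}

\begin{proof}
We show that each condition is equivalent to the coherence of $\y F\colon\T\to\Flat{\Uc}$. For (1) this is Theorem~\ref{main}, which also gives uniqueness. Since $\y$ preserves products and coproducts and detects isomorphisms, $F$ preserves products, or coproducts, exactly when $\y F$ does. Together with Lemma~\ref{triangles}, this deals with (3). Finally, $F$ preserves a homology colimit exactly when $\y F$ takes it to a colimit, so Corollary~\ref{homcolim} deals with (2).
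\end{proof}

\end{document}
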